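# Universality of unambiguous first-order definable pushdown automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unambiguous pushdown automata and context-free grammars that are first-order definable over the ordered rationals. We prove that their universality problem is decidable, with no restriction on the number of registers or on guessing. More generally, given two such grammars, the first of which generates a subset of the language of the second, one can decide whether the two languages are equal. Containment of a nondeterministic register automaton in such a grammar, and equivalence with an unambiguous register automaton, are therefore decidable too. The results also hold over equality, nested equivalence, betweenness and cyclic order atoms. They were previously known without atoms, and without a stack.

## 1 Introduction

**Context.** Clemente and Lasota [7] showed that saturation decides reachability for pushdown systems that are first-order definable (FO-definable) over an oligomorphic structure with decidable theory. They closed by proposing FO-definable pushdown automata and grammars as acceptors of languages over infinite alphabets. Saturation decides emptiness for these acceptors. Universality and containment are undecidable for two independent reasons: the stack alone causes undecidability, and so do the atoms alone [13].

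Unambiguity removes each obstacle separately. Over a finite alphabet, universality of unambiguous grammars is decidable by the counting method of Semenov [15] and of Salomaa and Soittola [14]; see [6, 1] for its complexity. Without a stack, Mottet and Quaas [11] proved decidability for unambiguous register automata. After further work [2, 8], Bojańczyk, Fijalkow, Klin and Moerman [4] covered ordered atoms and guessing. We know of no result that handles a stack and atoms together.

The two methods do not combine directly. The linear algebra of [4] needs an orbit-finite set of configurations, which a stack destroys. Counting words up to automorphism does not give a finite system of polynomial equations, because the number of ways to interleave the atoms of two sibling subtrees depends on their sizes.

**Contributions and organization.** We prove Semenov's theorem over $(\mathbb Q,\le)$: equality of two unambiguous FO-definable context-free languages is decidable when one contains the other. The proof counts counterexamples with signed weights. The weights are chosen so that the simplest counterexamples cannot cancel, while all derivations that interleave atoms in an uncontrolled way do.

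Sec. 2 fixes notation, and Sec. 3 states the theorem and derives its consequences. In Sec. 4 we remove guessing and repeated atoms. In Sec. 5 we show that some counterexample has bounded width. Sec. 6 contains the main construction, an operation that simplifies a word without increasing its width. In Sec. 7 we obtain a system of equations with infinitely many levels, and show that a computable number of levels suffices. Sec. 8 lists what remains open.

## 2 Preliminaries

**Sets with atoms.** The atoms are $(\mathbb Q,\le)$. As in [7], an *FO-definable set* is a finite disjoint union of subsets of powers of $\mathbb Q$, each defined by a formula without parameters. We write its elements as $\ell(\vec r)$, with $\ell$ from a finite index set.

**Euler integration.** A function $g:\mathbb Q^n\to\mathbb Z$ is *simple with parameters $C$*, for a finite set $C\subseteq\mathbb Q$, if it is invariant under the automorphisms fixing $C$ pointwise. For $n=1$ put
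$$\int g=\sum_{a\in C}g(a)-\sum_J g(J),$$
where $J$ ranges over the $|C|+1$ open intervals of $\mathbb Q\setminus C$. This does not depend on $C$.

Integrating out one variable of a simple function gives, effectively, a simple function with the same parameters. The order of integration is irrelevant, by Fubini's theorem for the Euler characteristic [9, Ch. 4]. If $g$ is nonzero at only finitely many points, its integral is the sum of its values. This integral was studied in the oligomorphic setting by Harman and Snowden [10].

**Orders and trees.** A sequence of $n$ distinct atoms induces a linear order $\prec$ on the *positions* $[n]=\{1,\dots,n\}$. We use *left* and *right* for the order of positions, and *below* and *above* for $\prec$. For an interval $X$ of positions, $X^<$ and $X^>$ are the sets of positions to its left and to its right.

A *block* of $X$ is a maximal $\prec$-interval contained in $X$. The *gaps* of a set $Y$ are the $|Y|+1$ places between, below and above its elements. For disjoint sets $X\neq\emptyset$ and $Y$, let
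$$\alpha(X,Y)=\text{the number of gaps of $Y$ that contain an element of $X$}.$$
This is monotone in $X$. It also equals one plus the number of inner gaps of $X$ that contain an element of $Y$.

A *tree* is a full binary tree with leaves $1,\dots,n$ from left to right. We identify each node with its interval of leaves. The pair $(\prec,S)$ has *width at most $s$* if every node $X$ of the tree $S$ satisfies
$$\alpha(X,X^<)\le s\quad\text{and}\quad\alpha(X,X^>)\le s.$$
This holds if every node has at most $s$ blocks, and it implies that every node has at most $2s$ blocks.

The *address* of a node is its path from the root, a word over $\{\mathsf l,\mathsf r\}$. A node is *marked* if its address ends with $\mathsf{rl}$. The *depth* of a position is the number of marked nodes containing it. Equivalently, it is the largest $d$ such that $(\mathsf{rl})^d$ is a subsequence of its address. The *total depth* of $S$ is the sum of the depths of all positions.

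## 3 Unambiguous first-order definable grammars

An *FO-definable grammar* is a context-free grammar whose letters, nonterminals, initial nonterminals and rules form FO-definable sets [5, 7]. Rules may guess atoms freely. The grammar is *unambiguous* if every word has at most one derivation tree.

The usual triple construction turns an FO-definable pushdown automaton, with $\varepsilon$-transitions allowed, into such a grammar. Accepting runs correspond bijectively to derivation trees. Hence everything below applies to unambiguous pushdown automata as well.

**Example 1.** The rules $X_0\to a\,X(b)\,b$ for $a<b$, $\;X(c)\to a\,X(b)\,b$ for $c<a<b$, and $X(c)\to\varepsilon$ unambiguously generate the words
$$a_1\cdots a_n\,b_n\cdots b_1\qquad\text{with}\qquad a_1<b_1<a_2<b_2<\dots<a_n<b_n .$$
Any finite set of atoms yields only finitely many of these words. Their two halves interleave an unbounded number of times.

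**Theorem 2.** *Given unambiguous FO-definable grammars $G_1,G_2$ over $(\mathbb Q,\le)$ with $L(G_1)\subseteq L(G_2)$, one can decide whether $L(G_1)=L(G_2)$.*

Unambiguity and inclusion are promises, as in the classical theorem.

**Corollary 3.** *The following problems are decidable for FO-definable grammars $G$ and FO-definable NFA $\mathcal A$ over $(\mathbb Q,\le)$:*

1. *universality of $G$, for unambiguous $G$;*
2. *$L(\mathcal A)\subseteq L(G)$, for unambiguous $G$ and arbitrary $\mathcal A$;*
3. *$L(\mathcal A)=L(G)$, for unambiguous $G$ and unambiguous $\mathcal A$.*

*These results and Theorem 2 also hold over equality, nested equivalence, betweenness and cyclic order atoms, and over all wreath products of these and $(\mathbb Q,\le)$.*

*Proof.* For (1), compare $G$ with a grammar for all words.

For (2) we use a reduction from [6]. Take the transitions of $\mathcal A$ as the new letters. The set $R$ of accepting runs is recognized by an unambiguous NFA, and the inverse image $L'$ of $L(G)$ has an unambiguous grammar. By the product construction, so has $L'\cap R$. Theorem 2 decides whether $L'\cap R=R$.

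For (3), test in addition whether $L(G)\cap L(\mathcal A)=L(G)$.

Each listed structure is isomorphic to one whose universe is a power of $\mathbb Q$ and whose relations are FO-definable. A grammar over it is thus also a grammar over $(\mathbb Q,\le)$. ∎

The rest of the paper proves Theorem 2.

## 4 Reduction to distinct atoms

A *template system* of dimension $k$ over a finite alphabet $B$ is given by a finite set of labels and finitely many integer factors. A *template* $T$ is a labelled tree with the following structure.

- The labels of the leaves spell a word $\sigma\in B^n$.
- Every node has at most $k$ *registers*, each holding a position. A leaf has either no register, or one holding its own position.
- The label of an inner node prescribes a linear order on the registers of its two children. It also selects the registers that the node inherits.

The weight $\mathrm{wt}(T)$ is a product. Each node contributes a factor depending on its label and those of its children, and one further factor depends on the label of the root. We write ${\prec}\models T$ if $\prec$ agrees with all the prescribed orders. The system computes
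$$F(\sigma,\prec)=\sum_{T\text{ spells }\sigma,\ {\prec}\models T}\mathrm{wt}(T).$$

Two positions are *compared* by $T$ if both are held in registers of the children of one node. Since registers are inherited upwards, we have:

> **(R)** If $I$ is a node of $T$, and $T$ compares $x\in I$ with $y\notin I$, then $x$ is held in a register of $I$.

**Proposition 4.** *From $G_1,G_2$ one can compute a template system over an alphabet $B=A\uplus\bar A$ with the following properties. If the languages are equal, then $F=0$. Otherwise there are $n,e$ such that $F$ is nonnegative and not identically zero on the words $\sigma$ of length $n$ with exactly $e$ barred letters.*

*Proof.* We first normalize the grammars. Replace each letter $\ell(a_1,\dots,a_j)$ by all words $(\ell,b)(\#,a_1)\cdots(\#,a_j)$, with $b$ arbitrary. This encoding is uniquely decodable, so we may take the alphabet to be $A\times\mathbb Q$ with $A$ finite.

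Append an end marker, to avoid the empty word, and pass to Chomsky normal form. The required sets of nullable nonterminals and unit pairs are computed by saturation, which terminates by orbit-finiteness as in [7]. Distinct derivations of the new grammar lift to distinct derivations of the old one, so unambiguity is preserved.

*Repeated atoms.* Let $f$ be the indicator function of $L(G_2)\setminus L(G_1)$. Given $\sigma\in B^n$ and distinct atoms $a_1,\dots,a_n$ inducing $\prec$, define $F(\sigma,\prec)$ as follows. Evaluate $f$ on the labels $\sigma$ with the bars erased, put $a_i$ at each unbarred position $i$, and integrate over the atoms at the barred positions. If $f=0$ then $F=0$.

Otherwise, let $n$ be the length of some counterexample. Let $n-e$ be the largest number of distinct atoms in a counterexample of this length. Suppose that $\sigma$ has length $n$ and $e$ bars. Its unbarred positions already carry $n-e$ distinct atoms, so the integrand is nonzero only when every barred atom equals one of them. The integral is then a finite sum of nonnegative terms. It is positive if we take a counterexample with $n-e$ distinct atoms and bar all but one occurrence of each.

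*Guessing.* It remains to compute $F$ by a template system. We treat one grammar, and then subtract by changing the signs of the root factors.

For an interval $I$ and an index $\ell$ of nonterminals, define a simple function $J_{I,\ell}$. If $I=\{i\}$, it is the indicator that $\ell(\vec r)$ produces the $i$-th letter, integrated over the atom of that letter if it is barred. Otherwise
$$J_{I,\ell}(\vec r)=\sum_{I=I_1I_2}\ \sum_{\ell_1,\ell_2}\int[\ell(\vec r)\to\ell_1(\vec r_1)\,\ell_2(\vec r_2)]\;J_{I_1,\ell_1}(\vec r_1)\,J_{I_2,\ell_2}(\vec r_2)\;d\vec r_1\,d\vec r_2 .$$
Integrate the functions $J_{[n],\ell}$ over the initial nonterminals and add the results. By Fubini's theorem and unambiguity, this gives the indicator of the language, integrated over the barred atoms.

Let nonterminals carry at most $d$ atoms, and put $k=2d$. A *cell* is the set of tuples $\vec r$ having a given order type over at most $k$ parameters. Every orbit over a finite set $C$ is a cell, since only the nearest elements of $C$ around each coordinate matter (cf. [4]). Hence every simple function of $\vec r$ is an integer combination of cells whose parameters are among its own.

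Substitute two cells for $J_{I_1,\ell_1}$ and $J_{I_2,\ell_2}$ in the integral above, and expand the result into cells. The expansion is computable. It depends only on the indices, the order types of the two cells, and the relative order of their parameters.

Now let the label of a node record an index and the order type of a cell, and let its registers hold the positions of the parameters. Take the coefficients of these expansions as the factors at inner nodes, and likewise at the leaves. The root factor is the integral of the root cell over the initial nonterminals. Unfolding the recursion gives the required system. ∎

Fix this system, and put
$$s=3k+2,\qquad c=12s+3,\qquad m=c\,(k+2).$$

## 5 Simplifying counterexamples I: Bounded width

**Proposition 5.** *If $F(\sigma,\cdot)$ is not identically zero, then $F(\sigma,\prec)\ne0$ for some pair $(\prec,S)$ of width at most $s$.*

The alternating sum below is modelled on the bases of functions on the chambers of a hyperplane arrangement [18]. Related alternating sums appear as the "cogs" of [4].

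*Proof.* Add a position $0$ below all others. Let $\rho(j)$ be the number of positions $i<j$ with $i\prec j$, and let $p(j)$ be the highest of them. Among the orders with $F(\sigma,\prec)\neq0$, choose the one with lexicographically least $(\rho(1),\dots,\rho(n))$.

Let $E=\{j:p(j)\ne0\}$. For $\Phi\subseteq E$, let $\prec^\Phi$ be the order induced by the numbers
$$a_0=0,\qquad a_j=a_{p(j)}\pm4^{-j},$$
with the minus sign exactly when $j\in\Phi$. Thus $j$ is inserted immediately above or below $p(j)$, and $\prec^\emptyset$ is $\prec$.

For $\Phi\ne\emptyset$, the value $\rho(\min\Phi)$ decreases and the earlier values do not change. Therefore
$$\sum_{\Phi\subseteq E}(-1)^{|\Phi|}F(\sigma,\prec^\Phi)=F(\sigma,\prec)\neq0 .$$
Some template $T$ makes a nonzero contribution to this sum. For each $j\in E$, it must compare two positions whose order can change when $j$ is added to $\Phi$. We show that every node of $T$ has at most $s$ blocks in $\prec$.

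For $1\le j\le n+1$, cut $\prec$ immediately below each of the positions $0,\dots,j-1$, and call the pieces *$j$-clusters*. The lowest element of the $j$-cluster of $x$ is the first position smaller than $j$ in the sequence $x,p(x),p(p(x)),\dots$. Passing from $j$ to $j+1$ splits one cluster in two, namely the one with lowest element $p(j)$.

The sign chosen for $j$ does not affect the order of two positions in different $j$-clusters, or in the same $(j+1)$-cluster. So for $j\in E$, the template compares the two halves of the cluster that is split. By downward induction on $j$, every cluster avoiding $0$ is connected by the comparisons of $T$.

Let $I$ be a node of $T$, and let $V\subseteq[n]$ be a $\prec$-interval containing no register of $I$. Partition $V$ into maximal clusters $C_1\prec\dots\prec C_t$, with lowest elements $i_1,\dots,i_t$. By connectivity and (R), each $C_h$ is contained in $I$ or disjoint from it.

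No $i_h$ is a larger position than both $i_{h-1}$ and $i_{h+1}$, for then $C_{h-1}\cup C_h$ would be an $i_h$-cluster. Hence the sequence $i_1,\dots,i_t$ first decreases and then increases. As $I$ is an interval of positions, it has at most two blocks within $V$. The registers of $I$ cut $[n]$ into at most $k+1$ such sets $V$, so $I$ has at most $2(k+1)+k=s$ blocks. Take $S$ to be the shape of $T$. ∎

## 6 Simplifying counterexamples II: Untangling

**One untangling.** Let $(\prec,S)$ have width at most $s$. Let $u\subsetneq N$ be nodes, where $N$ is a left child. Put
$$P=u^<\cup u,\qquad \Lambda=N\cap P.$$
Fix disjoint $\prec$-intervals, called *zones*, that cover $N$. Assume that every zone $Z$ meeting $N$ satisfies the following.

- **(A)** $Z$ meets $u$.
- **(B)** If the highest element of $Z\cap u^>$ is above all of $Z\cap u$, then it is above all of $Z\cap\Lambda$. The symmetric condition holds for the lowest element.

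*Untangling at $u$* produces a pair $(\prec',S')$. In each zone $Z$ meeting $N$, let $z^-$ and $z^+$ be the lowest and highest elements of $Z\cap\Lambda$. Move every $y\in u^>$ with $z^-\prec y\prec z^+$

- to just below $z^-$, if $y$ is below all of $Z\cap u$;
- to just above $z^+$, if $y$ is above all of $Z\cap u$;
- to just below the next element of $u$ above $y$, otherwise.

Elements moved to the same place keep their relative order.

To obtain $S'$, rebuild the path from $N$ to $u$. Starting from $u$, first attach all subtrees hanging to the left of the path, innermost first. Then attach all those hanging to the right, innermost first.

In Example 1, let $u$ be a middle part of the word. An untangling can turn $a_2b_2a_3b_3\,u$, listed from below to above, into $b_2b_3a_2a_3\,u$.

**Proposition 6.** *The pair $(\prec',S')$ has width at most $s$, and the depth of no position increases. If there are two marked nodes $X$ with $u\subseteq X\subsetneq N$, then the total depth strictly decreases.*

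*Proof.* The construction has three properties.

- **(U1)** The orders on $P$ and on $u\cup u^>$ are unchanged.
- **(U2)** Every element of $P$ either stays in its gap of $u^>$, or ends in a gap of $u^>$ that contains an element of $u$. By (A), the latter holds for every element of $\Lambda$.
- **(U3)** Every moved $y$ ends in a gap of $P$ adjacent to some $z\in\Lambda$. Either $z\in u$, or $z=z^\pm$. In the latter case, by (B), the zone contains an unmoved $y_0\in u^>$ on the same side of $z$ as $y$.

Write $\alpha'$ for $\alpha$ computed in $\prec'$, and consider a node $X$ of $S'$.

*Case $X\subseteq u$.* Both values are unchanged, by (U1).

*Case $X\subseteq u^>$.* The value $\alpha(X,X^>)$ is unchanged. By (U2), an element that changes its gap of $X$ joins an element of $u\subseteq X^<$. So $\alpha(X,X^<)$ does not increase.

*Case $X\subseteq u^<$.* The value $\alpha(X,X^<)$ is unchanged. Let $y$ and $z$ be as in (U3). If $z\in X^>$, then $y$ joins $z$ in its gap of $X$. Otherwise $X$ meets $N$, so $X\subseteq\Lambda$, and $y$ joins $y_0$ in its gap of $X$. In both cases no new gap of $X$ receives an element of $X^>$.

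*Case $X\supseteq N$.* Neither value increases, by (U2) and (U3).

The remaining nodes have the form $Y\cap P$ or $Y\cup\Lambda$, where $Y$ lies on the old path from $N$ to $u$. For $X=Y\cap P$, (U1) and (U2) give
$$\alpha'(X,X^<)\le\alpha(Y,Y^<),\qquad \alpha'(X,X^>)=\alpha(u,u^>).$$
For $X=Y\cup\Lambda$, (U3) and (U2) give
$$\alpha'(X,X^<)\le\alpha(N,N^<),\qquad \alpha'(X,X^>)=\alpha(Y\setminus u^<,Y^>)\le\alpha(Y,Y^>).$$
This proves the bound on the width.

Suppose that $a$ subtrees hang to the right of the path and $b$ to the left. Relative to $N$, the new addresses of the right subtrees, of the left subtrees and of $u$ have the forms $\mathsf l^i\mathsf r$, $\mathsf l^a\mathsf r^j\mathsf l$ and $\mathsf l^a\mathsf r^b$. The address of $N$ ends with $\mathsf l$, so the leading letters $\mathsf l$ do not affect depth. Once they are deleted, each new address is a subsequence of the old one. Hence no depth increases.

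Finally, the rebuilt path contributes at most one factor $\mathsf{rl}$ to the address of a position in $u$. Under the last assumption, the old path contributed at least two. ∎

**Many untanglings.** We need untanglings at bounded intervals along every branch. Those on different branches can overlap and need not commute, so we fix the order in which they are performed.

Let $(\prec,S)$ have width at most $s$. We select certain nodes, called *heads*, from the top down. The root is a head. Given a head $v$, take its at most $2s$ blocks as the zones. The *signature* of a node $X\subseteq v$ records, for each zone $Z$:

- whether $Z$ meets $X$;
- if so, whether $Z\cap X^>$ has an element above all of $Z\cap X$, and whether it has one below all of $Z\cap X$.

As $X$ descends, a zone may cease to meet $X$. Until then, the other two answers can only change from no to yes. So along a branch the signature changes at most $6s$ times, and it never returns to an earlier value.

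For $X\subsetneq v$, let $N(X)$ be the largest node $Y$ with $X\subseteq Y\subsetneq v$ that is a left child and has the signature of $X$. Call $X$ *ripe* if $N(X)$ exists and there are two marked nodes $X'$ with $X\subseteq X'\subsetneq N(X)$. The maximal ripe nodes are the next heads, called the *successors* of $v$.

Marked nodes are left children. So if three nested marked nodes strictly inside $v$ have the same signature, the smallest is ripe. Since $c=2(6s+1)+1$, we obtain:

> **(H)** If $X_0\supsetneq X_1\supsetneq\dots\supsetneq X_c$ are marked, then some head $u$ satisfies $X_c\subseteq u\subsetneq X_0$.

Indeed, relative to the smallest head containing $X_0$, one of $X_1,\dots,X_c$ is ripe.

Let $H$ be the set of heads other than the root. For a successor $u$ of $v$, put
$$L_u=v\cap u^<,\qquad R_u=v\cap u^>.$$

For $\Phi\subseteq H$, define $(\prec_\Phi,S_\Phi)$ as follows. Visit the heads $v$ from the top down. At $v$, untangle at those successors $u$ of $v$ that belong to $\Phi$, *from right to left*, using $N(u)$ and the zones of $v$. All heads, zones and nodes $N(u)$ are those of the original pair.

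**Proposition 7.** *The pair $(\prec_\Phi,S_\Phi)$ is well defined and has width at most $s$. Moreover:*

1. *if $\Phi\neq\emptyset$, then $S_\Phi$ has smaller total depth than $S$;*
2. *adding $u$ to $\Phi$ changes $\prec_\Phi$ only on pairs in $L_u\times R_u$.*

*Proof.* We check by induction that each untangling is legal when it is performed.

*Zones.* An untangling at a successor $u$ of $v$ moves elements only within zones of $v$. It changes neither the subtree nor the internal order of any successor $u'$ of $v$.

It does not split an original block of $u'$ either. A block in $u^>$ moves as a whole or not at all. Nothing is inserted into a block of $u$. If $u'$ is left of $u$ and contains $z^\pm$, then $u'\subseteq\Lambda$, so the insertion happens beyond the end of that block.

Hence, when a head is visited, its subtree and internal order are the original ones, and its zones are still intervals.

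*Nodes.* An untangling at $u$ destroys only nodes strictly between $u$ and $N(u)$. No $N(u')$ is among them: it would have the signature of $N(u)$, contradicting its maximality. Among the surviving nodes, only $u$ can change from a left child to a right child.

*Conditions (A) and (B).* These hold in the original order, because $u$ and $N(u)$ have the same signature. Condition (A) does not depend on the order.

Consider an earlier untangling at a successor $u'$ to the right of $u$. By (B) for $u'$, it moves neither the highest nor the lowest element of $Z\cap(u'\cup u'^>)$. By (U1), the extreme elements of $Z\cap u^>$ therefore remain the same, and they keep their places relative to $u^<\cup u$. So (B) for $u$ persists.

The width bound now follows from Proposition 6. So does (1), since the first untangling acts on the original tree, where $u$ is ripe.

For (2), compare the two processes, with and without $u$. Immediately after the step at $u$, the orders differ only on $L_u\times R_u$.

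A later step at a successor $u'$ of $v$ lies to the left of $u$. It affects only pairs $(x,y)$ within $v$ such that $x\in u'^<$ and $y\in u'^>$. The new order of such a pair is determined by the previous order on $u'^<\cup u'\cup\{y\}$. If $y\notin R_u$, this is the same in both processes. If $y\in R_u$, the pair lies in $L_u\times R_u$.

Each remaining step affects only pairs inside a head that is disjoint from $v$ or contained in a successor of $v$. It acts identically in both processes. ∎

## 7 Counting counterexamples

Take commuting variables $x_{h,b}$, for $h\in\mathbb N$ and $b\in B$. Define the formal power series
$$\Theta=\sum_{\sigma,\prec,S}\ \sum_{\Phi\subseteq H}(-1)^{|\Phi|}\,F(\sigma,\prec_\Phi)\ \prod_{i}x_{\mathrm{depth}_S(i),\,\sigma_i}.$$
Here $\sigma$ ranges over nonempty words, and $(\prec,S)$ over pairs of width at most $s$ on the positions of $\sigma$. Each monomial receives finitely many contributions.

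**Proposition 8.** *$L(G_1)=L(G_2)$ if and only if $\Theta=0$.*

*Proof.* If the languages are equal, then $F=0$. Otherwise take $n,e$ from Proposition 4. By Proposition 5, there is a triple $(\sigma,\prec,S)$ of width at most $s$, with $n$ letters and $e$ bars, such that $F(\sigma,\prec)>0$. Choose one of least total depth.

Its monomial determines the length, the number of bars and the total depth. For every triple with this monomial, the terms with $\Phi\ne\emptyset$ vanish, by Proposition 7(1) and minimality. The terms with $\Phi=\emptyset$ are nonnegative, and one is positive. ∎

Put an opening bracket before the first position of each marked node of $S$, and a closing bracket after its last position. Distinct nested marked nodes share no endpoint, so a position carries at most one bracket of each kind. A template $T$ is *aligned* with $S$ if every node of $T$ contains at most $m$ unmatched opening brackets and at most $m$ unmatched closing brackets.

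**Proposition 9.** *If $T$ is not aligned with $S$, then $\sum_{\Phi\subseteq H}(-1)^{|\Phi|}\,[{\prec_\Phi}\models T]=0$.*

*Proof.* Suppose that a node $I$ of $T$ has more than $m$ unmatched opening brackets. They belong to marked nodes $X_0\supsetneq\dots\supsetneq X_m$ that start in $I$ and end to its right. By (H), there are heads
$$X_0\supsetneq u_0\supsetneq\dots\supsetneq u_{k+1}\supseteq X_m .$$
For $1\le j\le k+1$, the sets $L_{u_j}$ are pairwise disjoint subsets of $I$, and the sets $R_{u_j}$ are disjoint from $I$.

Hence, for one such head $u$, the set $L_u$ contains no register of $I$. By (R), $T$ compares no pair in $L_u\times R_u$. By Proposition 7(2), the terms for $\Phi$ and $\Phi\cup\{u\}$ cancel, for every $\Phi\not\ni u$.

For closing brackets, exchange the roles of $L_u$ and $R_u$. ∎

**Proposition 10.** *One can compute a finite set $Q$ and equations*
$$Y^{(h)}_q=\sum w\,x_{h+\delta,\,b}\;+\;\sum w\,Y^{(h+\delta_1)}_{q_1}Y^{(h+\delta_2)}_{q_2}\qquad(q\in Q,\ h\in\mathbb N),\tag{$*$}$$
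*together with integers $w_q$, such that $\Theta=\sum_q w_qY_q^{(0)}$ for the unique solution without constant terms. The sums in $(*)$ are finite and do not depend on $h$. The coefficients $w$ are integers, $\delta\in\{0,1\}$, and $0\le\delta_1,\delta_2\le m$.*

*Proof.* Expand $F$ in the definition of $\Theta$. By Proposition 9, $\Theta$ is the sum of
$$(-1)^{|\Phi|}\,\mathrm{wt}(T)\prod_i x_{\mathrm{depth}_S(i),\sigma_i}$$
over all $(T,\prec,S,\Phi)$ such that $(\prec,S)$ has width at most $s$, $T$ is aligned with $S$, and ${\prec_\Phi}\models T$. We encode these quadruples injectively by additional labels on the leaves of $T$. We then show that the set of codes is definable in monadic second-order logic (MSO).

*The code.* Write down the brackets. Represent each inner node $X$ of $S$ by its *split*, the last position of its left child. At the split, record whether $X$ is a right child. Record also the *pattern* of $X$: the blocks of its children listed in the order $\prec$, each tagged by its child, and grouped into the blocks of $X$. A pattern has length at most $4s$. Finally, record which nodes belong to $\Phi$.

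*Decoding $S$.* Alignment is checked by a tree automaton with counters bounded by $m$. On an aligned template, the matching of brackets is MSO-definable: follow the index of a bracket among the unmatched ones up the tree $T$.

Assign each split $i$ to the smallest marked node $X$ containing $i$ and $i+1$, or to the root if there is none. The splits assigned to $X$ represent the inner nodes whose address relative to $X$ lies in $\mathsf l^*\mathsf r^*$. Such a node ends at the next split of $X$ that is not flagged as a right child, or at the end of $X$ if there is none. If it is a right child, it starts just after the previous split of $X$. Otherwise it starts where $X$ starts. So $S$ is MSO-definable.

*Decoding $\prec$.* To compare two positions, use the patterns to follow the indices of their blocks up to their least common ancestor in $S$. This is MSO-definable. We can therefore state in MSO that the decoded pair has width at most $s$ and that the labels are its code. Zones, signatures, heads and the nodes $N(u)$ are definable too, since every node has at most $2s$ blocks.

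*Decoding $\prec_\Phi$.* Let $x<y$, and let $v$ be the smallest head containing both. Only the steps at successors $u\in\Phi$ of $v$ that lie between $x$ and $y$ affect this pair. They are performed from right to left, so at each of them the order on $v\cap(u^<\cup u)$ is still the original one.

The current place of $y$ relative to that set is thus a cut in the original order. It is either the original place of $y$, or the place to which the last move sent it. A move at $u$ has only boundedly many possible destinations, each definable from $u$. Given the current place, the next step that moves $y$, and its destination, are definable.

So the final place of $y$ is given by reachability in an MSO-definable graph whose vertices are nodes paired with a bounded index. Hence $\prec_\Phi$ is MSO-definable, and so is the condition ${\prec_\Phi}\models T$.

*The equations.* Every MSO-definable set of finite labelled trees is effectively recognized by a deterministic bottom-up automaton [17]. Take one for the codes. Let its state also store the label of the current node and the numbers of unmatched brackets. Discard the subtrees in which one of these numbers exceeds $m$.

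The *level* of a subtree is the least number of brackets that are open at a boundary between its positions, its two ends included. A leaf of level $h$ has depth $h+1$ if it carries a bracket, and depth $h$ otherwise.

Now consider a node of level $h$. Suppose that its left child has $o$ unmatched opening brackets and its right child has $o'$ unmatched closing brackets. Then the two children have levels $h+\max(0,o'-o)$ and $h+\max(0,o-o')$.

Let $Y^{(h)}_q$ be the signed, weighted sum of the monomials of all subtrees with state $q$, placed at level $h$. Splitting a subtree at its root gives $(*)$. The $w_q$ are the root factors for accepting states, and zero for the others. ∎

The system $(*)$ is infinite. We truncate it by a variant of the ideal-chain method used for polynomial automata [3].

**Proposition 11.** *One can decide whether $\sum_q w_qY^{(0)}_q=0$.*

*Proof.* Write $x_h=(x_{h,b})_{b\in B}$, and let
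$$V_h=(Y^{(h)},\dots,Y^{(h+m-1)},x_h).$$
This vector has length $D=m|Q|+|B|$. In the equations for $Y^{(h)}$, the unknowns occur on the right only in terms of degree two. Everything else there is a component of $x_h$ or of $V_{h+1}$. Solving degree by degree gives a vector $\Psi\in\mathbb Q[[x,y_1,\dots,y_D]]^D$ without constant terms such that
$$V_h=\Psi(x_h,V_{h+1})\quad\text{for all }h.$$

Let $g_t$ be $V_0$ with $x_h$ set to zero for all $h\ge t$. Then $g_0=0$ and $g_{t+1}=\Psi(x_0,g_t(x_1,\dots,x_t))$. Consider the ideals
$$\mathfrak p_t=\{\varphi\in\mathbb Q[[y_1,\dots,y_D]]:\varphi(g_t)=0\}.$$
They are prime, being kernels of homomorphisms into domains, and $\mathfrak p_0\supseteq\mathfrak p_1\supseteq\cdots$.

Moreover, $\varphi\in\mathfrak p_{t+1}$ if and only if every coefficient of $\varphi(\Psi(x,y))$, viewed as a series in $x$, belongs to $\mathfrak p_t$. So each ideal determines the next by a fixed rule, and the chain is constant from its first repetition on. The ring $\mathbb Q[[y_1,\dots,y_D]]$ has Krull dimension $D$. Therefore $\mathfrak p_t=\mathfrak p_D$ for all $t\ge D$.

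The series to be tested is $\lambda(V_0)$, for a linear form $\lambda$. Each monomial involves only finitely many levels. So the series vanishes if and only if $\lambda$ lies in every $\mathfrak p_t$, that is, if and only if $\lambda(g_D)=0$.

Setting $x_h$ and $Y^{(h)}$ to zero for $h\ge D$ leaves a finite system $Y=M(x)+K(Y)$, with $M$ linear and $K$ homogeneous quadratic. By the implicit function theorem, its formal solution converges near the origin and is the only small real solution there. Thus $\lambda(g_D)=0$ is equivalent to the sentence
$$\exists\varepsilon>0\ \ \forall x,Y\ \Big(|x|<\varepsilon\ \wedge\ |Y|<\varepsilon\ \wedge\ Y=M(x)+K(Y)\ \Longrightarrow\ \sum_q w_qY_q^{(0)}=0\Big).$$
The first-order theory of the reals is decidable [16]. ∎

*Proof of Theorem 2.* Compute the template system of Proposition 4 and the equations of Proposition 10. Decide whether $\Theta=0$ by Proposition 11. By Proposition 8, this decides whether $L(G_1)=L(G_2)$. ∎

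## 8 Conclusions

Unambiguity makes universality decidable for FO-definable pushdown automata over equality atoms, ordered atoms, and the structures FO-definable from them. Three questions remain.

The first is complexity. The problem of Theorem 2 is ExpTime-hard: emptiness is [12], and any grammar becomes unambiguous when it also outputs its rules. Our algorithm passes through MSO, and we claim no matching upper bound.

The second concerns other atoms. Our proof does not cover the universal graph, tournament, partial order or tree order considered in [7].

The third is equivalence of two unambiguous grammars without the promise of inclusion. It is open already over finite alphabets [6], and we do not settle it. Our proof uses the promise only to obtain the nonnegativity in Proposition 4.
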